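\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{pf}{Proof}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}

\begin{document}
\title{Indecomposable Hodge characters of Fermat varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hodge classes on the Fermat varieties of degree $m$ are described by a finitely generated semigroup introduced by Shioda.
We prove da Silva's conjecture on the maximal length of its generators when $m$ is a prime power.
We also show that the linear growth found in this case is exceptional: the maximal length exceeds any fixed power of $m$ for almost all $m$, and it can be exponential in $m$ as soon as two prime factors are allowed.
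\end{abstract}
\maketitle

\section{Introduction}
The primitive cohomology of the Fermat variety
\[
X^n_m:=\{z_0^m+\dots+z_{n+1}^m=0\}\subset\PP^{n+1}
\]
is a direct sum of lines, indexed by characters $\alpha=(a_0,\dots,a_{n+1})$ of the group of diagonal symmetries.
Whether such a line lies in the span of the Hodge classes is decided by an elementary condition on $\alpha$.
The characters satisfying it are called {\em Hodge characters}.
They are the starting point of the work of Ran \cite{R} and Shioda \cite{Sh} on the Hodge conjecture for $X^n_m$.

The juxtaposition of two Hodge characters is a Hodge character, and corresponds to the join of cycles.
Thus the Hodge characters of degree $m$ and all dimensions, taken up to permutation, form a semigroup $M_m$, which is finitely generated \cite{Sh}.
Its indecomposable elements describe the Hodge classes which do not come from lower dimensions by joins.
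The {\em length} of a Hodge character of $X^n_m$ is $n/2+1$, and we write $\lambda(m)$ for the maximal length of an indecomposable one.
So $2\lambda(m)-2$ is the last dimension in which an indecomposable Hodge character of degree $m$ occurs.

The group generated by $M_m$ is well understood.
Koblitz--Ogus \cite{KO} showed that it is spanned over $\QQ$ by the elements which correspond to the reflection and multiplication formulas of the Gamma function.
Aoki studied it over $\ZZ$ and constructed the corresponding algebraic cycles \cite{A1,A2}.
Miranda--Movasati--Rufino--Villaflor \cite{MMRV} recently studied short representatives modulo these standard elements.
These results allow entries to be cancelled.
Cancellation is not available in the semigroup, so they do not determine $\lambda(m)$.

The function $\lambda$ was considered by da Silva \cite{dS}, who computed it for small $m$ and conjectured a formula for prime powers.
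Our first theorem confirms this conjecture.

\begin{thm}[Theorem~\ref{thm : prime power}]
If $p$ is an odd prime and $k\ge1$, then
$\lambda(p^k)=(p^{k-1}+1)/2$.
If $k\ge3$, then $\lambda(2^k)=2^{k-2}+1$.
\end{thm}

For odd $p$ we list all indecomposable Hodge characters.
In view of this theorem one might hope for a polynomial bound on $\lambda(m)$ in general.
There is no such bound, even for degrees composed of two given primes.

\begin{thm}[Theorem~\ref{thm : two primes} and Theorem~\ref{thm : general}]\label{thm : intro}
Let $p<q$ be primes and $k\ge5$. Then
\[
\lambda(p^kq^2)\ge 2^{\,p^{k-5}-1}.
\]
If $m$ is divisible by primes $5\le p_1<p_2<p_3$, then $\lambda(m)\ge2^{\lfloor(p_2-5)/12\rfloor-1}$.
For every $m$ we have
\[
\lambda(m)\le m\prod_{p\mid m}(p+1)^{m/(2p)}.
\]
\end{thm}

In particular, for fixed $p$ and $q$, the logarithm of $\lambda(p^kq^2)$ lies between two positive constant multiples of the degree once $k$ is large.
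We do not obtain an exact formula for general $m$.
Our results concern the structure of the Hodge classes and produce no new algebraic cycles.
They are independent of the preprint \cite{O} on the Hodge conjecture for CM abelian varieties.

The indecomposable elements of $M_m$ are essentially the Graver basis of a lattice, and the upper bound follows the usual argument for Graver bases (cf.~\cite[Chapter 4]{St}).
For the lower bounds we forbid certain entries, in such a way that the Hodge condition forces two of the remaining multiplicities to have a very large ratio.
Encoding arithmetic by linear incidences goes back to von Staudt, and De Loera--Onn \cite{DO} used a related encoding to exhibit arbitrarily complicated Markov bases for three-way tables.

The paper is organized as follows.
Section~\ref{sec : preliminaries} recalls the description of Hodge characters and translates indecomposability into a property of odd functions.
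The results are stated in Section~\ref{sec : main}.
We treat prime powers in Section~\ref{sec : prime power} and the degrees $p^kq^2$ in Section~\ref{sec : two primes}.
Section~\ref{sec : general} contains the bounds for general degrees.

\section{Preliminaries}\label{sec : preliminaries}
\subsection{Hodge characters}
Let $m\ge2$ and $A_m:=\frac1m\ZZ/\ZZ$.
Write $\langle a\rangle\in[0,1)$ for the fractional part of $a\in\QQ/\ZZ$.
Set $B(a):=\langle a\rangle-\frac12$ for $a\ne0$ and $B(0):=0$, so that $B(-a)=-B(a)$.
The characteristic function of $\{a\}$ is denoted by $\delta_a$.

\begin{prop}[cf.~\cite{R,Sh}]
Let $n$ be even. The primitive part of $H^n(X^n_m;\CC)$ is the direct sum of one-dimensional eigenspaces $V(\alpha)$, where $\alpha=(a_0,\dots,a_{n+1})$ runs over the tuples of non-zero elements of $A_m$ with sum zero.
The $\CC$-span of the primitive Hodge classes is the sum of those $V(\alpha)$ for which
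\[
\sum_{i=0}^{n+1}\langle ta_i\rangle=\frac n2+1\quad\text{for all }t\in(\ZZ/m\ZZ)^\times.
\]
\qed
\end{prop}

Up to permutation, $\alpha$ is determined by the function $x=\sum_i\delta_{a_i}$, and the last condition reads
\begin{equation}\label{eqn : H}
\sum_{a\in A_m}x(a)B(ta)=0\quad\text{for all }t\in(\ZZ/m\ZZ)^\times.
\end{equation}

\begin{defn}
Let $M'_m$ be the semigroup of functions $x:A_m\to\ZZ_{\ge0}$ satisfying $x(0)=0$ and \eqref{eqn : H}.
Put $|x|:=\sum_ax(a)$, and let $M_m\subset M'_m$ consist of those $x$ for which $|x|$ is even.
The {\em length} of $x\in M_m$ is $|x|/2$.

A non-zero element of either semigroup is {\em indecomposable} if it is not the sum of two non-zero elements of that semigroup.
We denote by $\lambda(m)$ the maximal length of an indecomposable element of $M_m$.
\end{defn}

Since $|x|/2=\sum_a x(a)\langle a\rangle\in\frac1m\ZZ$, we have $M_m=M'_m$ for odd $m$.

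If $m$ divides $m'$, then $(\ZZ/m'\ZZ)^\times\to(\ZZ/m\ZZ)^\times$ is surjective.
Hence $M_m$ consists of the elements of $M_{m'}$ supported on $A_m$, and
\begin{equation}\label{eqn : divisibility}
\lambda(m)\le\lambda(m').
\end{equation}

\subsection{Odd functions}
Let $K_m$ be the $\QQ$-vector space of odd functions $\xi:A_m\to\QQ$ satisfying \eqref{eqn : H}.
The following is the odd part of the theorem of Koblitz--Ogus.
Only primes appear in it because the multiplication formula for a composite number follows from those for its prime factors.

\begin{prop}[\cite{KO}]\label{prop : KO}
The space $K_m$ consists of the functions
\[
\xi(a)=\sum_{p\mid m}\bigl(u_p(pa)-u_p(a)\bigr),
\]
where $p$ runs over the prime factors of $m$, and $u_p:A_m\to\QQ$ is an odd function vanishing outside $pA_m$.
\qed
\end{prop}

For an odd function $\xi$, put $\xi^+:=\max(\xi,0)$ and $\|\xi\|:=\sum_a\xi^+(a)$.
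Since $\xi(a)=\xi^+(a)-\xi^+(-a)$ and $B$ is odd, $\xi$ satisfies \eqref{eqn : H} if and only if $\xi^+$ does.

\begin{defn}
A non-zero integer-valued $\xi\in K_m$ is {\em minimal} if $0$ and $\xi$ are the only integer-valued $\eta\in K_m$ with $\eta^+\le\xi^+$.
\end{defn}

If $\xi,\eta$ are odd and $\eta^+\le\xi^+$, then $(\xi-\eta)^+=\xi^+-\eta^+$.
By induction on $\|\xi\|$, every integer-valued $\xi\in K_m$ is therefore a sum of minimal elements whose supports lie in the support of $\xi$.

\begin{lem}\label{lem : indecomposable}
The indecomposable elements of $M'_m$ are the functions $\delta_a+\delta_{-a}$ with $2a\ne0$, the function $\delta_{1/2}$ if $m$ is even, and the functions $\xi^+$ with $\xi$ minimal.
If $g(m)$ denotes the maximum of $1$ and the numbers $\|\xi\|$ for minimal $\xi\in K_m$, then
\[
\tfrac12\,g(m)\le\lambda(m)\le g(m).
\]
\end{lem}
\begin{pf}
The functions of the first two kinds are clearly indecomposable.
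If $x\in M'_m$ dominates none of them, then $x(a)x(-a)=0$ for all $a$.
In this case $x=\xi^+$ with $\xi(a):=x(a)-x(-a)$, and the elements of $M'_m$ dominated by $x$ are the functions $\eta^+\le\xi^+$ with $\eta\in K_m$ integer-valued.
This proves the first statement.

An indecomposable element of $M_m$ is either indecomposable in $M'_m$, or the sum of two indecomposable elements $x,x'$ of $M'_m$ with $|x|$ and $|x'|$ odd.
This gives the upper bound.
Conversely, let $\xi$ be minimal.
If $\|\xi\|$ is even, then $\xi^+$ is indecomposable in $M_m$.
If it is odd, then $m$ is even and $\xi^++\delta_{1/2}$ is indecomposable in $M_m$.
This gives the lower bound.
\qed
\end{pf}

Both lower bounds in Theorem~\ref{thm : intro} will come from the next lemma.

\begin{lem}\label{lem : ratio}
Let $E\subset A_m$, let $a,a'\in A_m$, and let $r$ be a positive integer.
Suppose that every $\xi\in K_m$ vanishing on $E$ satisfies $\xi(a')=r\xi(a)$, and that some such $\xi$ has $\xi(a)\ne0$.
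Then $\lambda(m)\ge r/2$.
\end{lem}
\begin{pf}
Clear the denominators of such a $\xi$ and write it as a sum of minimal elements vanishing on $E$.
One of them, say $\eta$, has $\eta(a)\ne0$.
Then $\|\eta\|\ge|\eta(a')|\ge r$, and Lemma~\ref{lem : indecomposable} applies.
\qed
\end{pf}

\subsection{Trees}\label{subsec : trees}
Let $p$ be a prime, and let $b\in A_{p^k}$ with $2b\ne0$. Set
\[
T_b:=\{c\in A_{p^k}\mid p^jc=b\text{ for some }j\ge0\}.
\]
This is a tree with root $b$, in which the parent of $c\ne b$ is $pc$.
Its leaves are its elements of order $p^k$, and every other vertex has $p$ children.
If $b$ has order $p^{k-h}$, we say that $b$ has {\em height} $h$; then $T_b$ has $p^h$ leaves.
For $c\in T_b$, we denote by $[c,b]$ the path from $c$ to $b$, including both ends.

The non-zero elements among $c,pc,p^2c,\dots$ have distinct orders, while $b$ and $-b$ are distinct and have the same order. Hence
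\begin{equation}\label{eqn : disjoint}
T_b\cap(-T_b)=\emptyset.
\end{equation}

\begin{defn}
A {\em cut} of $T_b$ is a subset $C\subset T_b\setminus\{b\}$ which meets the path from each leaf to $b$ in exactly one vertex.
\end{defn}

The cuts are the sets obtained from $\{b\}$ by replacing a vertex by its $p$ children, one or more times.

\section{Main results}\label{sec : main}
The formulas for $\lambda$ in the following theorem were conjectured by da Silva \cite{dS}.

\begin{thm}\label{thm : prime power}
\begin{enumerate}
\item Let $p$ be an odd prime and $k\ge1$.
The indecomposable elements of $M_{p^k}$ are the functions $\delta_b+\delta_{-b}$ and
\[
\delta_{-b}+\sum_{c\in C}\delta_c,
\]
where $b\in A_{p^k}$ is non-zero and $C$ is a cut of $T_b$.
In particular, $X^n_{p^k}$ has an indecomposable Hodge character if and only if $p-1$ divides $n$ and $n\le p^{k-1}-1$, and
\[
\lambda(p^k)=\frac{p^{k-1}+1}{2}.
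\]
\item For $k\ge3$ we have $\lambda(2^k)=2^{k-2}+1$.
\end{enumerate}
\end{thm}

A second prime factor changes the order of growth.

\begin{thm}\label{thm : two primes}
For primes $p<q$ and $k\ge5$, we have
\[
\lambda(p^kq^2)\ge2^{\,p^{k-5}-1}.
\]
\end{thm}

High prime powers are not needed for rapid growth, as the first part of the next theorem shows.

\begin{thm}\label{thm : general}
\begin{enumerate}
\item If $m$ is divisible by primes $5\le p_1<p_2<p_3$, then
\[
\lambda(m)\ge2^{\lfloor(p_2-5)/12\rfloor-1}.
\]
\item For every $m\ge2$, we have
\[
\lambda(m)\le m\prod_{p\mid m}(p+1)^{m/(2p)}.
\]
\end{enumerate}
\end{thm}

\begin{cor}
Let $S$ be a finite non-empty set of primes, and let $m$ run over the integers whose prime factors lie in $S$.
If $|S|=1$, then $\lambda(m)\le m$.
If $|S|\ge2$, then
\[
0<\limsup_{m\to\infty}\frac{\log\lambda(m)}{m}<\infty.
\]
\end{cor}
\begin{pf}
The first assertion follows from Theorem~\ref{thm : prime power} and $\lambda(2)=\lambda(4)=1$.
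The second follows from Theorem~\ref{thm : two primes} and Theorem~\ref{thm : general}\,(2).
\qed
\end{pf}

\begin{cor}
Fix $0<\theta<1$. The integers $m$ with $\log\lambda(m)>\exp((\log m)^\theta)$ have natural density one.
\end{cor}
\begin{pf}
Choose $\theta<\theta'<1$ and put $y:=\exp((\log X)^{\theta'})$.
The sum of $1/p$ over the primes $y<p\le X$ tends to infinity with $X$.
By the Tur\'an--Kubilius inequality (cf.~\cite[Chapter III.3]{Te}), all but $o(X)$ integers $m\le X$ have at least three distinct prime factors greater than $y$.
For these $m$ and large $X$, Theorem~\ref{thm : general}\,(1) gives $\lambda(m)\ge2^{(y-5)/12-2}$, which suffices.
\qed
\end{pf}

\section{Proof of Theorem \ref{thm : prime power}}\label{sec : prime power}
In this section $m=p^k$, where $p$ is any prime.

\begin{lem}\label{lem : paths}
An odd function $\xi:A_m\to\QQ$ belongs to $K_m$ if and only if
\[
\sum_{j\ge0}\xi(p^ja)=0\quad\text{for every $a$ of order $m$}.
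\]
\end{lem}
\begin{pf}
There is a unique odd function $u$ on $A_m$ with $\xi(a)=u(pa)-u(a)$, namely $u(a)=-\sum_{j\ge0}\xi(p^ja)$.
By Proposition~\ref{prop : KO}, $\xi$ lies in $K_m$ exactly when $u$ vanishes outside $pA_m$, that is, on the elements of order $m$.
\qed
\end{pf}

For $2b\ne0$ and a cut $C$ of $T_b$, set
\[
\xi_{b,C}:=\delta_{-b}-\delta_b+\sum_{c\in C}(\delta_c-\delta_{-c}).
\]
By Lemma~\ref{lem : paths} and \eqref{eqn : disjoint}, we have $\xi_{b,C}\in K_m$ and $\xi_{b,C}^+=\delta_{-b}+\sum_{c\in C}\delta_c$.

\begin{lem}\label{lem : cuts}
The minimal elements of $K_m$ are the functions $\xi_{b,C}$.
Every element of $K_m$ whose support lies in that of $\xi_{b,C}$ is a multiple of $\xi_{b,C}$.
\end{lem}
\begin{pf}
Let $\eta\in K_m$ have support in that of $\xi_{b,C}$, and let $c\in C$.
Lemma~\ref{lem : paths}, applied to a leaf of $T_c$, gives $\eta(c)=-\eta(b)$.
This proves the second statement, and shows that $\xi_{b,C}$ is minimal.

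Conversely, let $\xi$ be minimal.
Choose $b$ of the smallest possible order in the support of $\xi$.
Since $\xi$ is odd, we have $2b\ne0$, and we may assume that $\xi(b)<0$.
As $\xi(p^jb)=0$ for $j\ge1$, Lemma~\ref{lem : paths} gives
\[
\sum_{c\in[a,b]}\xi(c)=0\quad\text{for every leaf $a$ of $T_b$}.
\]
Thus each of these paths contains a vertex at which $\xi$ is positive.
Let $C$ be the set of $c\in T_b$ such that $c$ is the only vertex of $[c,b]$ at which $\xi$ is positive.
Then $C$ is a cut.
Since $\xi(-b)>0$, we have $\xi^+_{b,C}\le\xi^+$, and hence $\xi=\xi_{b,C}$.
\qed
\end{pf}

Suppose that $p$ is odd.
Then $M_m=M'_m$, so Lemma~\ref{lem : indecomposable} and Lemma~\ref{lem : cuts} give the stated list of indecomposable elements.
A cut obtained by $j$ replacements has $1+j(p-1)$ elements, and gives a Hodge character in dimension $n=j(p-1)$.
The replacements can be continued until the cut consists of all leaves.
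The largest tree $T_b$ has $p^{k-1}$ leaves, and the pairs $\delta_b+\delta_{-b}$ account for $n=0$.
This proves (1).

Suppose that $p=2$ and $k\ge3$.
The condition $2b\ne0$ means that $b$ has order at least $4$.
Therefore $g(m)=2^{k-2}+1$, and this value is attained by $\xi:=\xi_{b,C}$, where $b=1/4$ and $C$ is the set of all leaves.
Lemma~\ref{lem : indecomposable} gives $\lambda(m)\le2^{k-2}+1$.

An element of $M'_m$ dominated by $2\xi^+$ has the form $\eta^+$, where $\eta\in K_m$ has support in that of $\xi$.
By Lemma~\ref{lem : cuts}, it is $0$, $\xi^+$ or $2\xi^+$.
Since $\|\xi\|$ is odd, $\xi^+$ does not belong to $M_m$.
Hence $2\xi^+$ is indecomposable in $M_m$.
Its length is $2^{k-2}+1$, which proves (2).
\qed

\section{Proof of Theorem \ref{thm : two primes}}\label{sec : two primes}
Let $m=p^kq^2$ with $p<q$ and $k\ge5$, so that $A_m=A_{p^k}\oplus A_{q^2}$.
We use the tree $T:=T_\rho\subset A_{p^k}$ with root $\rho:=1/p^2$.
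We first view an element of $K_m$ as a family of vectors on $T$.
We then show that conditions on the supports of these vectors can raise a ratio to its $p$-th power at each level of the tree.

Let $J$ and $J'$ be the sets of elements of $A_{q^2}$ of order $q^2$ and $q$, respectively, and put $I:=J\sqcup J'$.
Equip $\QQ^I$ with the standard basis $(e_i)_{i\in I}$ and the standard inner product.
Let $W\subset\QQ^I$ be the span of the vectors
\[
w_{i'}:=\sum_{i\in J,\ qi=i'}e_i-e_{i'}\quad(i'\in J'),\qquad w_0:=\sum_{i'\in J'}e_{i'}.
\]
Writing $[y]:=e_y+e_{qy}$ for $y\in J$, we have
\begin{equation}\label{eqn : W perp}
W^\perp=\Bigl\{\sum_{y\in J}z_y[y]\ \Big|\ z_y\in\QQ,\ \sum_{y\in J}z_y=0\Bigr\}.
\end{equation}

Multiplication by $p$ is invertible on $A_{q^2}$.
For $b\in T$ with $p^jb=\rho$, define
\[
a(b,i):=\begin{cases}
b+p^{-j}i,&i\in J,\\
qb+p^{-j}i,&i\in J'.
\end{cases}
\]
By \eqref{eqn : disjoint}, the elements $\pm a(b,i)$ and $\pm q^2b$, for $b\in T$ and $i\in I$, are all distinct.
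They satisfy
\begin{equation}\label{eqn : multiplication}
p\,a(b,i)=a(pb,i)\quad(b\ne\rho),\qquad
q\,a(b,i)=\begin{cases}a(b,qi),&i\in J,\\ q^2b,&i\in J'.\end{cases}
\end{equation}
For a function $\xi$ on $A_m$ and $b\in T$, let $\xi_b\in\QQ^I$ be the vector with entries $\xi(a(b,i))$.

\begin{lem}\label{lem : vectors}
\begin{enumerate}
\item For $\xi\in K_m$, the class of $\sum_{b\in[c,\rho]}\xi_b$ modulo $W$ is the same for all leaves $c$ of $T$.
\item Let $(\eta_b)_{b\in T}$ be vectors in $\QQ^I$ such that $\sum_{b\in[c,\rho]}\eta_b\in W$ for every leaf $c$.
Then there exists $\xi\in K_m$ with $\xi_b=\eta_b$ for all $b\in T$.
\end{enumerate}
\end{lem}
\begin{pf}
By Proposition~\ref{prop : KO}, the elements of $K_m$ are the functions
\[
\xi(a)=u(pa)-u(a)+v(qa)-v(a),
\]
where $u$ and $v$ are odd and vanish outside $pA_m$ and $qA_m$, respectively.
Note that $a(b,i)\in pA_m$ if and only if $b$ is not a leaf, and that $a(b,i)\in qA_m$ if and only if $i\in J'$.
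By \eqref{eqn : multiplication}, the contribution of $v$ to $\xi_b$ is
\[
\omega_b:=\sum_{i'\in J'}v(a(b,i'))\,w_{i'}+v(q^2b)\,w_0\in W.
\]
Hence $\xi_b=u_{pb}-u_b+\omega_b$ for $b\ne\rho$, and $u_c=0$ for each leaf $c$.
The sum in (1) is therefore congruent to $\xi_\rho+u_\rho$, which proves (1).

For (2), put $s_c:=\sum_{b\in[c,\rho]}\eta_b$.
Define $u$ by $u_c:=-s_c$ for the vertices $c$ which are not leaves, extend it to the points $-a(c,i)$ by oddness, and let it vanish elsewhere.
In particular $u(p\,a(\rho,i))=0$.
The values of $v$ occurring in the vectors $\omega_b$ can be prescribed independently.
We may thus choose $v$ so that $\omega_c=s_c$ for each leaf $c$, and $\omega_b=0$ for all other $b\in T$.
The resulting $\xi$ satisfies $\xi_b=\eta_b$ for all $b\in T$.
\qed
\end{pf}

\begin{defn}
Let $b\in T$. A {\em pattern} on $T_b$ is a family of subsets $F_c\subset I$, $c\in T_b$.
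It {\em accepts} a vector $\sigma\in\QQ^I$ if there are vectors $\eta_c$ supported on $F_c$ such that
\[
\sigma+\sum_{c\in[a,b]}\eta_c\in W\quad\text{for every leaf $a$ of $T_b$}.
\]
The accepted vectors form a subspace, whose orthogonal complement we denote by $N_b$.
A subspace of $\QQ^I$ is {\em realizable at height $h$} if it equals $N_b$ for some pattern on a tree $T_b$ of height $h$.
\end{defn}

The last notion does not depend on $b$, since all trees of height $h$ are isomorphic.

If $b$ is a leaf, the space of accepted vectors is $\QQ^{F_b}+W$.
Otherwise it is $\QQ^{F_b}+\bigcap_cN_c^\perp$, where $c$ runs over the children of $b$.
Taking orthogonal complements, we obtain
\begin{equation}\label{eqn : recursion}
N_b=\begin{cases}
\{z\in W^\perp\mid z|_{F_b}=0\},&\text{if $b$ is a leaf},\\[2pt]
\{z\in\sum_{pc=b}N_c\mid z|_{F_b}=0\},&\text{otherwise}.
\end{cases}
\end{equation}
The choice $F_b=I$ realizes the zero space at any height.
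So we may apply \eqref{eqn : recursion} with fewer than $p$ summands.
With one summand and $F_b=\emptyset$, we see that a space realizable at some height is realizable at all greater heights.

Multiplication by $q$ maps $J$ onto $J'$.
It has $q-1\ge2$ fibers, each with $q\ge p+1$ elements.
Choose distinct elements $y_0,\dots,y_p$ of one fiber and distinct elements $o,o'$ of another, and set
\[
f_i:=[y_i]-[o],\quad i=0,\dots,p.
\]

\begin{lem}\label{lem : powers}
Let $2\le h\le k-3$ and $r_h:=2^{\,p^{h-2}}$.
For all $i\ne j$ in $\{0,\dots,p\}$, the line spanned by $f_j-r_hf_i$ is realizable at height $h$.
\end{lem}
\begin{pf}
For distinct $y,y'\in J$, the line spanned by $[y]-[y']$ is realizable at height $0$.
Indeed, take $F_b=J\setminus\{y,y'\}$ and use \eqref{eqn : W perp}.

Apply \eqref{eqn : recursion} to the lines spanned by $[y_j]-[o']$ and $[o]-[y_i]$, with $F_b=\{qo\}$.
The entries of these vectors at $qo$ are $-1$ and $1$.
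Hence the line spanned by their sum
\[
[y_j]-[y_i]+[o]-[o']
\]
is realizable at height $1$.
Next apply \eqref{eqn : recursion} to this line and the line spanned by $[o']-[y_i]$, with $F_b=\{o'\}$.
We obtain, at height $2$, the line spanned by
\[
[y_j]-2[y_i]+[o]=f_j-2f_i.
\]
This is the case $h=2$.

Assume the statement for $h$.
Enumerate $\{0,\dots,p\}$ as $i_0,\dots,i_p$ with $i_0=i$ and $i_p=j$.
On the $p$ children of a vertex $b$ of height $h+1$, realize the lines spanned by
\[
f_{i_l}-r_hf_{i_{l-1}},\quad l=1,\dots,p,
\]
and take $F_b=\{y_{i_1},\dots,y_{i_{p-1}}\}$.
A linear combination of these vectors with coefficients $\gamma_1,\dots,\gamma_p$ vanishes on $F_b$ if and only if $\gamma_l=r_h\gamma_{l+1}$ for $1\le l<p$.
Such combinations are exactly the multiples of $f_j-r_h^pf_i$.
Since $r_h^p=r_{h+1}$, the lemma follows.
\qed
\end{pf}

We now prove the theorem.
The children of $\rho$ have height $k-3\ge2$. Put
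\[
r:=r_{k-3}=2^{\,p^{k-5}},\qquad z:=f_1-rf_0\in W^\perp.
\]
Choose two children $b',b''$ of $\rho$, and define a pattern on $T$ as follows.
\begin{itemize}
\item On $T_{b'}$, use a pattern with $N_{b'}=\QQ z$, given by Lemma~\ref{lem : powers}.
\item Put $F_{b''}:=\{y_0,y_1\}$, and $F_c:=\emptyset$ for the other vertices $c$ of $T_{b''}$.
\item Put $F_c:=I$ for all remaining vertices of $T$, including $\rho$.
\end{itemize}
Let $E:=\{a(c,i)\mid c\in T,\ i\notin F_c\}$.

Suppose that $\xi\in K_m$ vanishes on $E$.
By Lemma~\ref{lem : vectors}\,(1), applied to a leaf $a$ of $T_{b'}$ and a leaf of $T_{b''}$, we have
\[
-\xi_{b''}+\sum_{c\in[a,b']}\xi_c\in W.
\]
So the pattern on $T_{b'}$ accepts $-\xi_{b''}$, and $\xi_{b''}$ is orthogonal to $z$.
As $\xi_{b''}$ is supported on $\{y_0,y_1\}$, this means that
\[
\xi(a(b'',y_1))=r\,\xi(a(b'',y_0)).
\]

On the other hand, $\sigma:=-e_{y_0}-re_{y_1}$ is orthogonal to $z$, and is therefore accepted by the pattern on $T_{b'}$.
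Choose vectors $\eta_c$, $c\in T_{b'}$, which witness this.
Put $\eta_\rho:=\sigma$, put $\eta_c:=-\sigma$ for each child $c\ne b'$ of $\rho$, and put $\eta_c:=0$ at the remaining vertices.
By Lemma~\ref{lem : vectors}\,(2), this family comes from some $\xi\in K_m$.
It vanishes on $E$ and has $\xi(a(b'',y_0))=1$.

Lemma~\ref{lem : ratio} now gives $\lambda(m)\ge r/2$, as required.
\qed

\section{Bounds for general degrees}\label{sec : general}
This section proves the two parts of Theorem~\ref{thm : general}.

\subsection{Three prime factors}
By \eqref{eqn : divisibility}, we may assume that $m=p_1p_2p_3$. Put
\[
h:=\frac{p_2-1}{2},\qquad s:=\Bigl\lfloor\frac{p_2-5}{12}\Bigr\rfloor,
\]
so that $6s+2\le h$. Consider the elements
\[
a(i,j,l):=\frac{i+1}{p_1}+\frac{j+1}{p_2}+\frac{l+1}{p_3},\qquad0\le i\le2,\quad0\le j,l<h.
\]
A function $\xi$ on $A_m$ gives $3\times h$ matrices $\xi_l:=(\xi(a(i,j,l)))_{i,j}$ for $0\le l<h$.
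Let $U$ be the space of rational $3\times h$ matrices of the form $(\beta_i+\gamma_j)_{i,j}$.

\begin{lem}\label{lem : slices}
The families $(\xi_l)_l$ with $\xi\in K_m$ are exactly the families of rational $3\times h$ matrices which are congruent to each other modulo $U$.
\end{lem}
\begin{pf}
Each $a=a(i,j,l)$ has order $m$. Hence, in the notation of Proposition~\ref{prop : KO},
\[
\xi(a)=u_{p_1}(p_1a)+u_{p_2}(p_2a)+u_{p_3}(p_3a).
\]
The elements $p_1a$, $p_2a$ and $p_3a$ are injective functions of $(j,l)$, $(i,l)$ and $(i,j)$, respectively.
None of the three images meets its negative, because $0<j+1<p_2/2$ and $0<l+1<p_3/2$.
So the three summands are arbitrary functions of $(j,l)$, $(i,l)$ and $(i,j)$.
This is the assertion.
\qed
\end{pf}

For a $3\times h$ matrix $P=(P_{ij})$, define
\[
X_j:=P_{1j}-P_{0j}-P_{10}+P_{00},\quad
Y_j:=P_{2j}-P_{0j}-P_{20}+P_{00},\quad
D_j:=X_j-Y_j.
\]
These numbers depend only on $P$ modulo $U$, and vanish for $j=0$.
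Consider the equation $Y_1=Y_0$ together with the equations
\begin{equation}\label{eqn : doubling}
\begin{aligned}
X_{j+1}&=X_j,&\qquad Y_{j+2}&=Y_{j+1},&\qquad X_{j+3}&=X_{j+2},\\
D_{j+1}&=D_0,&D_{j+2}&=D_j,&Y_{j+3}&=Y_0,
\end{aligned}
\end{equation}
for $j=1,4,\dots,3s-2$.
If $(X_j,Y_j)=(c,0)$, then \eqref{eqn : doubling} says precisely that the next three pairs are $(c,c)$, $(2c,c)$ and $(2c,0)$.
Hence these $6s+1$ equations imply $X_{3s+1}=2^sX_1$, and they have a solution with $X_1=1$.

Number the equations by $l=1,\dots,6s+1$.
The $l$-th equation expresses the vanishing of the alternating sum of the entries of $P$ over the set $R_l$ of the four corners of a rectangle.
It holds if and only if $P$ is congruent modulo $U$ to a matrix vanishing on $R_l$.
Let $R_0$ be the union of row $0$ and column $0$.
Every matrix is congruent modulo $U$ to one vanishing on $R_0$, whose $(1,j)$-entry is then $X_j$.
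Set
\[
E:=\{a(i,j,l)\mid0\le l\le6s+1,\ (i,j)\in R_l\}.
\]

If $\xi\in K_m$ vanishes on $E$, then by Lemma~\ref{lem : slices} the matrix $\xi_0$ satisfies all the equations. Thus
\[
\xi(a(1,3s+1,0))=2^s\,\xi(a(1,1,0)).
\]
Conversely, take a solution $P$ with $X_1=1$.
For $l\le 6s+1$ choose a matrix congruent to $P$ which vanishes on $R_l$, and for the other $l$ take $P$ itself.
By Lemma~\ref{lem : slices}, this family comes from some $\xi\in K_m$ which vanishes on $E$ and has $\xi(a(1,1,0))=1$.
Lemma~\ref{lem : ratio} gives $\lambda(m)\ge2^{s-1}$, which is Theorem~\ref{thm : general}\,(1).
\qed

\subsection{The upper bound}
Put $H:=\prod_{p\mid m}(p+1)^{m/(2p)}$ and $d:=\dim K_m$.
If $d=0$, then $\lambda(m)=1$ by Lemma~\ref{lem : indecomposable}, so assume that $d\ge1$.
Choose one element from each pair $\{a,-a\}$ with $2a\ne0$.
This identifies odd functions with vectors having fewer than $m/2$ entries, and $\|\cdot\|$ with the $\ell^1$-norm.
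Call a non-zero element of $K_m$ a {\em circuit} if its support is minimal under inclusion.

\begin{lem}\label{lem : circuits}
Every circuit has a positive multiple $\eta$ which is integer-valued and satisfies $\|\eta\|\le H$.
\end{lem}
\begin{pf}
By Proposition~\ref{prop : KO}, $K_m$ is spanned by the functions $u(pa)-u(a)$ with $u=\delta_b-\delta_{-b}$ and $b\in pA_m$.
For each $p$ there are, up to sign, at most $m/(2p)$ non-zero such functions, and each has norm at most $p+1$.
Choose a basis among them, and let $G$ be the integer matrix with these $d$ rows.
The sum of the absolute values of the maximal minors of $G$ is at most the product of the $\ell^1$-norms of its rows, and hence at most $H$.

The columns of $G$ outside the support of a given circuit have rank $d-1$.
Indeed, a smaller rank would allow us to shrink the support.
Choose $d-1$ independent columns among them.
The vector whose entry at $a$ is the determinant of these columns and the column $a$ is a non-zero integer vector in the row space of $G$.
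It vanishes on the chosen columns, so it is proportional to the circuit.
Its norm is at most $H$.
\qed
\end{pf}

Let $\xi\in K_m$ be non-zero.
Among the non-zero $\eta\in K_m$ with $\operatorname{supp}\eta^+\subset\operatorname{supp}\xi^+$, one with minimal support is a circuit.
Otherwise we could add a multiple of a vector with smaller support until the first entry vanishes, without changing any sign.
Subtracting from $\xi$ the largest multiple of this circuit which changes no sign, and repeating, we obtain
\[
\xi=\sum_{i=1}^Nc_i\eta_i,\qquad\xi^+=\sum_{i=1}^Nc_i\eta_i^+,\qquad c_i>0,\quad N\le m,
\]
with circuits $\eta_i$ as in Lemma~\ref{lem : circuits}.

If $\xi$ is minimal, then every $c_i$ is at most $1$, since otherwise $\eta_i^+\le\xi^+$ and $\eta_i\ne\xi$.
Hence $\|\xi\|\le mH$.
By Lemma~\ref{lem : indecomposable} we conclude that $\lambda(m)\le mH$, which is Theorem~\ref{thm : general}\,(2).
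\qed

\end{document}
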